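# Marginally large tableaux for all symmetrizable Kac–Moody algebras, and a proof of Kanakubo's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong and Lee realized the crystal $B(\infty)$ by marginally large tableaux, one finite type at a time. We extend their theorem to every symmetrizable Kac–Moody algebra. The rows remain independent, and the type-dependent conditions on a row become one equation: an explicit pairing vanishes on each pair of its entries. The same equation gives a tableau model of every $B(\lambda)$ in which the Kashiwara embedding is the sum of the entries. We also determine the inequalities of the polyhedral realizations of $B(\infty)$ and $B(\lambda)$ for all adapted sequences. This proves a conjecture of Kanakubo.

## 1. Introduction

### Previous results

Hong and Lee [HL1] realized $B(\infty)$ by marginally large tableaux in types $A_n,B_n,C_n,D_n,G_2$. In the classical types they matched these tableaux with Cliff's description [C] of a Kashiwara embedding. They later constructed such tableaux for $E_6,E_7,E_8,F_4$ [HL2], and matched them with a Kashiwara embedding for $E_6,E_7$ [HL3]. Han [Han] recently matched tableaux with the polyhedral realizations of $B(\infty)$ and $B(\lambda)$ in type $A_n$. All these results concern finite types and proceed case by case.

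For general symmetrizable algebras there are crystal models of other kinds, such as paths [L], monomials [N1, K2, KKS] and rigged configurations [SS].

Nakashima and Zelevinsky [NZ] described the image of the Kashiwara embedding by linear inequalities, under a *positivity condition* on the chosen sequence of simple roots. Hoshino [Ho] treated the finite types for a particular sequence. Kanakubo and Nakashima [KN] treated all *adapted* sequences in the classical finite types. Kanakubo [Kan, Conjecture 4.1] conjectured that for every symmetrizable algebra and every adapted sequence, the inequalities are given by the fundamental monomial crystals of the Langlands dual algebra. He proved this in classical finite type, in rank two, and in classical affine type.

### What is new

The following hold for every symmetrizable Kac–Moody algebra, with uniform proofs.

- **Theorem 1** realizes $B(\infty)$ by marginally large tableaux, for any ordering of the Dynkin nodes into rows. The main theorem of [HL1] is a special case (§9).
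- **Theorem 2** shows that every element of $B(\lambda)$, in Kashiwara's coordinates, is *uniquely* the sum of a semistandard sequence of elements of fundamental crystals.
- **Theorem 3** proves Kanakubo's conjecture, proves the positivity condition for all adapted sequences, and gives the inequalities for $B(\lambda)$.

Outside finite type the alphabets are in general infinite. They are generated by one explicit move and have finitely many letters of each height.

### Borrowed ideas

The linear algebra in §4 imitates Nakajima's graded quiver varieties [N1, N2], using the modulated graphs of Dlab and Ringel [DR] to handle non-symmetric Cartan matrices. Our pairing is a symmetrized form of the one Nakajima uses for $t$-analogs of $q$-characters [N2]. The stability argument in §8 is that of [NZ], and §5 is a variant of it. For earlier results related to the Minkowski sum statement in Theorem 2, see [F] and, in simply-laced type, [KTWWY].

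## 2. Definitions and statements

Let $(a_{ij})_{i,j\in I}$, with $a_{ij}=\langle h_i,\alpha_j\rangle$, be a symmetrizable generalized Cartan matrix. Fix positive integers $d_i$ with $d_ia_{ij}=d_ja_{ji}$. The weights $\lambda,\mu,\omega$ are always dominant integral, and $\lambda_i=\langle h_i,\lambda\rangle$.

Fix an **adapted** sequence $(i_1,i_2,\dots)$ in $I$. This means that each index occurs infinitely often, and that the occurrences of $i$ and $j$ alternate whenever $a_{ij}<0$. An example is $(1,\dots,n,1,\dots,n,\dots)$.

A position $r\ge1$ has *colour* $i_r$. It has *level* $t$ if it is the $t$-th position of its colour, and we then write $r=(t,i_r)$. Let $r^+$ and $r^-$ be the next and previous positions of the same colour, with $r^-=0$ at level one. Put $a(r,u)=a_{i_ri_u}$ and $d(r)=d_{i_r}$.

Write $u\to r$ if $a(r,u)<0$ and $r$ is the first position of its colour after $u$. By alternation,
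$$r\to u\iff u\to r^+\iff \big(r<u<r^+\text{ and }a(r,u)<0\big).\tag{1}$$

Let $Z$ be the group of finitely supported integer sequences $x=(x_r)_{r\ge1}$, with basis $\delta_r$ and zero element $o$. Put $x_0=0$, and call $|x|=\sum_rx_r$ the *height* of $x$. Define
$$z_r^\lambda(x)=[r^-=0]\,\lambda_{i_r}-x_r-x_{r^-}+\sum_{u\to r}|a(r,u)|\,x_u ,$$
$$D_\mu(x,y)=\sum_r d(r)\,x_r\,z_r^\mu(y).$$
Here $[r^-=0]$ is $1$ at level one and $0$ otherwise. The number $z^\lambda_{r^+}(x)$ does not depend on $\lambda$, so we may omit the superscript. The $z^\lambda_r(x)$ are the exponents of a Nakajima monomial.

We use two kinds of moves, relative to $\lambda$.

- A **lowering move** replaces $x$ by $x+\delta_r$. It is allowed when $z_r^\lambda(x)>0$.
- A **raising move** replaces $x$ by $x-\delta_r$. It is allowed when $z_{r^+}(x)<0$.

Let $C(\lambda)\subset Z$ be the set of vectors reachable from $o$ by lowering moves.

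### Semistandard sequences

A sequence $X=(x^1,\dots,x^N)$ with $x^a\in C(\mu^a)$ is **semistandard of type** $(\mu^1,\dots,\mu^N)$ if
$$D_{\mu^b}(x^a,x^b)=0\qquad\text{for all }a<b.\tag{2}$$

Its **$i$-word** is formed as follows. Run through the levels $t$ in decreasing order, and within each level through $a=N,\dots,1$. With $z=z^{\mu^a}_{(t,i)}(x^a)$, write $z$ plus signs if $z>0$, and $|z|$ minus signs if $z<0$.

The **signature rule** first cancels adjacent pairs $+-$ as long as possible. Then:

- $\tilde f_i$ finds the leftmost surviving $+$. If it has level $t$, then $\tilde f_i$ adds $\delta_{(t,i)}$ to the entry that produced it.
- $\tilde e_i$ finds the rightmost surviving $-$. If it has level $t+1$, then $\tilde e_i$ subtracts $\delta_{(t,i)}$ from the entry that produced it.

If there is no such sign, the result is $0$. We will see that no minus sign has level one.

### Marginally large tableaux

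Choose nonzero weights $\omega^1,\dots,\omega^m$ whose supports $I_k=\{i:\omega^k_i>0\}$ partition $I$. The basic choice is the list of fundamental weights, in any order. Put $J_k=I_k\cup\dots\cup I_m$. The alphabet of row $k$ is
$$\mathcal A_k=\{x\in C(\omega^k): x_r=0\text{ whenever }i_r\notin J_k\}.$$
We call the letter $o$ a *blank*. It plays the role of Hong and Lee's $k$-box in row $k$.

A **marginally large tableau** has $m$ left-justified rows, with row $k$ filled from $\mathcal A_k$, such that:

1. $D_{\omega^k}(x,y)=0$ whenever $x$ lies anywhere to the left of $y$ in row $k$;
2. the number of blanks in row $k$ exceeds the length of row $k+1$ by exactly one, where row $m+1$ is empty.

Let $\mathcal T(\infty)$ be the set of these tableaux. The $i$-word of $T\in\mathcal T(\infty)$ is the concatenation of the $i$-words of its rows, from top to bottom.

To define $\tilde e_iT$ and $\tilde f_iT$, apply the signature rule and then adjust the numbers of blanks to restore condition 2. Let $\varepsilon_i(T)$ be the number of surviving minus signs, and put
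$$\operatorname{wt}T=-\sum_{x\text{ entry of }T}\ \sum_r x_r\alpha_{i_r},\qquad \varphi_i(T)=\varepsilon_i(T)+\langle h_i,\operatorname{wt}T\rangle .$$

**Theorem 1.** *For every symmetrizable Kac–Moody algebra, these operations are well defined and $\mathcal T(\infty)\cong B(\infty)$ as crystals.*

Let $\Sigma\subset Z$ be the image of $B(\infty)$ under the Kashiwara embedding, recalled in §3.

**Theorem 2.** *The set $C(\lambda)$ is the image of $B(\lambda)$ in $Z$. If $\lambda=\mu^1+\dots+\mu^N$, then*
$$(x^1,\dots,x^N)\longmapsto x^1+\dots+x^N$$
*is a bijection from the semistandard sequences of type $(\mu^1,\dots,\mu^N)$ onto $C(\lambda)$. It carries the signature rule to the Kashiwara operators of $B(\lambda)$.*

*Moreover, $C(\lambda+\mu)=C(\lambda)+C(\mu)$, and $\Sigma$ is generated as a monoid by $\bigcup_kC(\Lambda_k)$.*

For the last theorem, consider the linear forms
$$\beta_r(x)=x_r+x_{r^+}+\sum_{r<u<r^+}a(r,u)x_u=-z_{r^+}(x).$$
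Given a linear form $\ell=\sum_r\ell_rx_r$ and a colour $i$, consider the partial sums $\ell_{(1,i)}+\dots+\ell_{(t,i)}$. If their maximum is positive and is first attained at $t$, put $\tilde f_i\ell=\ell-\beta_{(t,i)}$.

Let $\Xi_{s,k}$ be the set of forms obtained from $x_{(s,k)}$ by these operators, and let $\Xi=\bigcup_{s\ge1,\,k\in I}\Xi_{s,k}$. In the notation of [Kan], $\Xi_{s,k}=\mathrm{Trop}(\mathcal M_{s,k,\iota})$. It is a fundamental monomial crystal of the Langlands dual algebra, written additively.

**Theorem 3.**

(a) *We have $\Sigma=\{x\in Z:\ell(x)\ge0\text{ for all }\ell\in\Xi\}$; that is, Kanakubo's conjecture holds. Every adapted sequence satisfies the Nakashima–Zelevinsky positivity condition.*

(b) *We have $C(\lambda)=\{x\in\Sigma: D_\lambda(y,x)\ge0\text{ for all }y\in\bigcup_kC(\Lambda_k)\}$.*

## 3. Preliminaries

### Identities

Clearly
$$z_r^{\lambda+\mu}(x+y)=z_r^\lambda(x)+z_r^\mu(y).\tag{3}$$
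Adding $\delta_r$ decreases each of $z_r$ and $z_{r^+}$ by one. It increases $z_v$ by $|a(v,r)|$ when $r\to v$, and changes nothing else. Using (1) and $d(v)a(v,r)=d(r)a(r,v)$, we obtain for $c\in\mathbb Z$
$$
\begin{aligned}
D_\mu(x+c\delta_r,y)&=D_\mu(x,y)+c\,d(r)\,z^\mu_r(y),\\
D_\mu(x,y+c\delta_r)&=D_\mu(x,y)+c\,d(r)\,z_{r^+}(x).
\end{aligned}\tag{4}
$$

Call $r$ a **descent** of $x$, relative to $\lambda$, if $z_r^\lambda(x)\ge0>z_{r^+}(x)$. In that case $x\mapsto x-\delta_r$ is a raising move, and its inverse is a lowering move.

**Lemma 4.** *Suppose $x\ne o$ has nonnegative coordinates and $z^\lambda_r(x)\ge0$ for all $r$ of level one. Then $x$ has a descent.*

*Proof.* Let $u$ be the largest position with $x_u>0$. By (1), $z_{u^+}(x)=-x_u<0$. The first position of colour $i_u$ at which $z^\lambda(x)$ is negative is not of level one. So it equals $r^+$ for some $r$, and this $r$ is a descent. ∎

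### Results we cite

Put $\sigma_r(x)=x_r+\sum_{u>r}a(r,u)x_u$. The set $Z$ is a crystal with
$$\operatorname{wt}x=-\sum_r x_r\alpha_{i_r},\qquad \varepsilon_i(x)=\max_{i_r=i}\sigma_r(x)\ge 0 .$$
The operator $\tilde f_i$ adds $\delta_r$ at the least maximizing position. If $\varepsilon_i(x)>0$, then $\tilde e_i$ subtracts $\delta_r$ at the greatest maximizing position; otherwise $\tilde e_ix=0$.

**(K)** [K1, NZ] The set $\Sigma$ generated from $o$ by the $\tilde f_i$ is stable under the $\tilde e_i$, and is isomorphic to $B(\infty)$.

The crystal $Z[\lambda]$ has the same underlying set, with weight $\lambda+\operatorname{wt}x$. Put $\sigma_0^i(x)=-\langle h_i,\lambda+\operatorname{wt}x\rangle$. Its operators are those of $Z$, except that $\tilde f_ix=0$ if $\varepsilon_i(x)\le\sigma^i_0(x)$, and $\tilde e_ix=0$ if $\varepsilon_i(x)<\sigma_0^i(x)$. Its $\varepsilon$-function is $\max(\varepsilon_i,\sigma_0^i)$.

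**(N)** [Na] The connected component of $o$ in $Z[\lambda]$ is isomorphic to $B(\lambda)$.

This component is what we call the image of $B(\lambda)$ in $Z$. We also use the tensor product rule, and the fact that the product of the highest weight elements in $\bigotimes_k B(\lambda^k)$ generates a copy of $B(\sum_k\lambda^k)$.

### The operators in terms of $z$

Direct calculation gives $\sigma_{r^+}-\sigma_r=z_{r^+}$ and $\sigma_{(1,i)}-\sigma_0^i=z^\lambda_{(1,i)}$. Hence
$$\sigma_{(t,i)}(x)-\sigma_0^i(x)=S_t:=z^\lambda_{(1,i)}(x)+\dots+z^\lambda_{(t,i)}(x).\tag{5}$$

Put $S_0=0$ and suppose $S_1\ge0$. In $Z[\lambda]$, the operator $\tilde f_i$ acts at the least $t\ge0$ maximizing $S_t$, and gives $0$ if that $t$ is $0$. The operator $\tilde e_i$ acts at the greatest maximizing $t$, and gives $0$ if there is no greatest one.

This is the signature rule for the one-term sequence $(x)$. Indeed, a plus of level $t$ survives exactly when $S_t>S_{t'}$ for all $t'<t$. A minus of level $t+1$ survives exactly when $S_{t'}<S_t$ for all $t'>t$. The numbers of surviving minus and plus signs are the values of $\varepsilon_i$ and $\varphi_i$ in $Z[\lambda]$.

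In particular,
$$
\begin{aligned}
\tilde f_ix=x+\delta_r&\ \Longrightarrow\ z^\lambda_r(x)>0\ge z_{r^+}(x),\\
\tilde e_ix=x-\delta_r&\ \Longrightarrow\ z^\lambda_r(x)\ge0> z_{r^+}(x).
\end{aligned}\tag{6}
$$

## 4. Closure under all moves

By (6), the Kashiwara operators are particular moves. The key point is that the image of $B(\lambda)$ is closed under all moves.

**Proposition 5.** *If $x\in C(\lambda)$, then $z^\lambda_r(x)\ge0$ for every $r$ of level one. The set $C(\lambda)$ is closed under raising moves. Also $C(\lambda)+C(\mu)\subset C(\lambda+\mu)$.*

*Proof.* We identify $C(\lambda)$ with a set of dimension vectors.

Fix a prime $p$ and work inside $\overline{\mathbb F}_p$. Let $K_r$ be the field of degree $d(r)$ over $\mathbb F_p$. When $a(r,u)<0$, let $K_{ur}=K_{ru}$ be the field of degree $d(r)|a(r,u)|=d(u)|a(u,r)|$. These fields depend only on colours, and $[K_{ur}:K_r]=|a(r,u)|$. Let $W_r=K_r^{\lambda_{i_r}}$ if $r$ has level one, and $W_r=0$ otherwise.

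A *representation* consists of:

- finite-dimensional $K_r$-spaces $V_r$ for $r\ge1$, almost all zero;
- $K_r$-linear maps $j_r:V_r\to W_r$;
- $K_{ur}$-linear maps $g_{ur}:K_{ur}\otimes_{K_r}V_r\to K_{ur}\otimes_{K_u}V_u$, for all $u\to r$.

Let $x_r=\dim_{K_r}V_r$, put $V_0=0$, and set
$$E_r=W_r\oplus\bigoplus_{u\to r}K_{ur}\otimes_{K_u}V_u .$$
Then
$$\dim_{K_r}E_r=z_r^\lambda(x)+x_r+x_{r^-}.\tag{7}$$

Define $K_r$-linear maps
$$V_r\xrightarrow{\ P_r\ }E_r\xrightarrow{\ Q_r\ }V_{r^-}$$
as follows. Put $P_r(v)=\big(j_rv,\,(g_{ur}(1\otimes v))_u\big)$. If $r^-=0$, put $Q_r=0$. Otherwise each $u\to r$ satisfies $r^-\to u$ by (1). On the summand indexed by $u$, let $Q_r$ be $(\operatorname{tr}\otimes\operatorname{id})\circ g_{r^-u}$, where $\operatorname{tr}:K_{ur}\to K_r$ is the field trace.

Call the representation *admissible* if every $P_r$ is injective and $Q_rP_r=0$ for all $r$. Let $M(\lambda)$ be the set of dimension vectors of admissible representations.

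The set $M(\lambda)$ contains $o$. Direct sums give $M(\lambda)+M(\mu)\subset M(\lambda+\mu)$. By (7) and injectivity of $P_r$, every $x\in M(\lambda)$ has $z_r^\lambda(x)\ge0$ at level one.

*$M(\lambda)$ is closed under lowering moves.* Suppose $z_r^\lambda(x)>0$. By (7), $\dim\ker Q_r>x_r$, so we can choose $w\in\ker Q_r\setminus\operatorname{im}P_r$.

Replace $V_r$ by $V_r\oplus K_rv$, and extend $j_r$ and the $g_{ur}$ so that $P_r(v)=w$. For $r\to s$, compose $g_{rs}$ with the inclusion into its enlarged target.

The conditions at $r$ hold by the choice of $w$. At any position $s\ne r$, the space $V_s$ is unchanged, $P_s$ takes its old values, and the new $Q_s$ extends the old one. So the new representation is admissible, with dimension vector $x+\delta_r$.

*$M(\lambda)$ is closed under raising moves.* Suppose $z_{r^+}(x)<0$. Admissibility and (7) give
$$\dim\operatorname{im}Q_{r^+}\le\dim E_{r^+}-x_{r^+}<x_r .$$
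Choose a nonzero linear form $\theta:V_r\to K_r$ vanishing on $\operatorname{im}Q_{r^+}$.

Let $r\to s$. Then $s\to r^+$, so the $K_{rs}$-linear form $(\operatorname{id}\otimes\theta)\circ g_{rs}$ has zero composite with the trace $K_{rs}\to K_r$. The trace is nonzero, so this form is not surjective and is therefore zero. Thus $g_{rs}$ takes values in $K_{rs}\otimes\ker\theta$.

We may now replace $V_r$ by $\ker\theta$ and restrict all maps. The result is admissible, with dimension vector $x-\delta_r$.

*Conclusion.* Closure under lowering moves gives $C(\lambda)\subset M(\lambda)$. Conversely, a nonzero $x\in M(\lambda)$ has a descent $r$ by Lemma 4. Then $x-\delta_r\in M(\lambda)$, and $x$ is obtained from it by a lowering move. Induction on height gives $M(\lambda)=C(\lambda)$, and all assertions follow. ∎

**Corollary 6.** *The set $C(\lambda)$ is the image of $B(\lambda)$, and $\Sigma=\bigcup_\lambda C(\lambda)$. If all $\lambda_i\ge h$, then a product of at most $h$ operators $\tilde f_i$, applied to $o$, gives the same result in $Z[\lambda]$ as in $Z$.*

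*Proof.* By Proposition 5 and (6), $C(\lambda)$ is stable under the operators of $Z[\lambda]$. Let $o\ne x\in C(\lambda)$, and let $u$ be the largest position with $x_u>0$. Then $\sigma_u(x)>0$. Since also $S_1\ge0$, we have $\tilde e_{i_u}x\ne0$. Thus $C(\lambda)$ is the component of $o$, and (N) applies.

If $x$ has nonnegative coordinates and $|x|<\lambda_i$, then $z^\lambda_{(1,i)}(x)>0$. By (5), $\tilde f_ix$ is then the same in $Z[\lambda]$ and in $Z$. This proves the last assertion, and shows $\Sigma\subset\bigcup_\lambda C(\lambda)$. The reverse inclusion holds because $B(\lambda)$ is generated from its highest weight element by the $\tilde f_i$. ∎

## 5. The pairing is nonnegative

**Proposition 7.** *If $x\in C(\lambda)$ and $y\in C(\mu)$, then $D_\mu(x,y)\ge0$.*

*Proof.* We use induction on $|x|$, for all $y$ at once. The case $x=o$ is clear. Otherwise write $x=x'+\delta_r$ with $x'\in C(\lambda)$ and $z^\lambda_r(x')\ge1$. By (4),
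$$D_\mu(x,y)=D_\mu(x',y)+d(r)z_r^\mu(y).$$
If $z^\mu_r(y)\ge0$, we are done.

Suppose $z_r^\mu(y)=-c<0$. By Proposition 5, $r^-\ne0$, and $c$ successive raising moves show that $y'=y-c\delta_{r^-}\in C(\mu)$. Induction and (4) give
$$0\le D_\mu(x',y')=D_\mu(x',y)-c\,d(r)z^\lambda_r(x')\le D_\mu(x',y)-c\,d(r)=D_\mu(x,y).\qquad∎$$

## 6. Proof of Theorem 2

For a semistandard sequence $X$ with sum $x$, write $z_r^a=z_r^{\mu^a}(x^a)$. By (3), $z_r:=z_r^\lambda(x)=\sum_az_r^a$.

**Lemma 8.** *If $z_r^a>0$, then*

- (P1) *$z_r^b\ge0$ for all $b>a$;*
- (P2) *$z_{r^+}^b\ge0$ for all $b<a$.*

*Proof.* We have $x^a+\delta_r\in C(\mu^a)$. By (2), (4) and Proposition 7,
$$0\le D_{\mu^b}(x^a+\delta_r,x^b)=d(r)z_r^b\qquad(b>a),$$
$$0\le D_{\mu^a}(x^b,x^a+\delta_r)=d(r)z^b_{r^+}\qquad(b<a).\qquad∎$$

So at any fixed position, the entries with negative $z$-value precede those with positive $z$-value.

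**Lemma 9.** *Fix $r$. Let $U_r$ be the set of semistandard sequences with $z_r>0\ge z_{r^+}$, and let $L_r$ be the set of those with $z_r\ge0>z_{r^+}$. The following maps are mutually inverse bijections:*

- *$F_r:U_r\to L_r$ adds $\delta_r$ to the last entry $x^a$ with $z^a_r>0$;*
- *$G_r:L_r\to U_r$ subtracts $\delta_r$ from the first entry $x^a$ with $z^a_{r^+}<0$.*

*Proof.* In both cases the changed entry stays in $C(\mu^a)$, by definition or by Proposition 5. We show that in both cases
$$z_r^b=0\quad(b>a),\qquad z_{r^+}^b=0\quad(b<a).\tag{8}$$
By (4), this implies that the new sequence is semistandard.

*The map $F_r$.* The choice of $a$ and (P1) give $z_r^b=0$ for $b>a$. By (P2), $z^b_{r^+}\ge0$ for $b<a$.

Suppose $z^b_{r^+}>0$ for some $b\le a$. Since $z_{r^+}\le0$, some $z^c_{r^+}$ is negative. By (P1), $c<b\le a$, contradicting (P2). This proves (8), and also $z^a_{r^+}\le0$.

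After adding $\delta_r$, entry $a$ is therefore the first with negative value at $r^+$. Hence $F_rX\in L_r$ and $G_rF_rX=X$.

*The map $G_r$.* The choice of $a$ and (P1) give $z^b_{r^+}=0$ for $b<a$. Since $z^a_{r^+}<0$, (P2) forces $z_r^b\le0$ for $b>a$.

Suppose $z_r^b<0$ for some $b\ge a$. Since $z_r\ge0$, some $z_r^c$ is positive. By (P1), $c>b\ge a$, a contradiction. This proves (8), and also $z_r^a\ge0$.

After subtracting $\delta_r$, entry $a$ is therefore the last with positive value at $r$. Hence $G_rX\in U_r$ and $F_rG_rX=X$. ∎

**Bijectivity.** For $x\in Z$ with nonnegative coordinates, let $n(x)$ be the number of semistandard sequences of the given type with sum $x$. We show by induction on height that $n(x)=1$ if $x\in C(\lambda)$, and $n(x)=0$ otherwise.

Clearly $n(o)=1$. Let $x\ne o$. We may assume that $x\in C(\lambda)$ or $n(x)>0$. In either case $z^\lambda(x)$ is nonnegative at level one, by Proposition 5 and (3). So $x$ has a descent $r$.

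Lemma 9 gives $n(x)=n(x-\delta_r)$. Proposition 5 gives $x\in C(\lambda)\iff x-\delta_r\in C(\lambda)$. In either case $x-\delta_r$ has nonnegative coordinates, and the induction hypothesis applies.

**The operators.** By (P1), the part of the $i$-word of $X$ at a given level consists of plus signs followed by minus signs. Cancelling within each level leaves exactly the $i$-word of the one-term sequence $(x)$.

Cancellation removes the plus signs of a level starting from the right, and its minus signs starting from the left. So the leftmost surviving plus, say at position $r$, belongs to the last entry with $z_r^a>0$. Likewise the rightmost surviving minus, say at position $r^+$, belongs to the first entry with $z^a_{r^+}<0$.

By §3 and (6), the signature rule therefore sends $X$ to $F_rX$ when $\tilde f_ix=x+\delta_r$, and to $G_rX$ when $\tilde e_ix=x-\delta_r$. It gives $0$ exactly when the corresponding operator kills $x$. The numbers of surviving signs for $X$ and for $x$ agree.

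**The remaining assertions.** Surjectivity for $N=2$ and Proposition 5 give $C(\lambda+\mu)=C(\lambda)+C(\mu)$. The set $C(\lambda)$ depends only on the integers $\lambda_k$, so it is a Minkowski sum of sets $C(\Lambda_k)$. Corollary 6 completes the proof. ∎

## 7. Proof of Theorem 1

**Step 1: blanks.** We have $D_\omega(o,y)=0$ for every $y$. If $o\ne x\in C(\omega)$, then
$$D_\omega(x,o)=\sum_i d_i\,\omega_i\,x_{(1,i)}>0,$$
because the first lowering move from $o$ occurs at a position $(1,i)$ with $\omega_i>0$. So in a semistandard row the blanks come first, and their number can be changed freely.

A marginally large tableau is thus determined by its nonblank row parts, and these can be chosen independently.

Let $i\in I_\kappa$. Blanks outside row $\kappa$ contribute nothing to the $i$-word. Letters in rows $k>\kappa$ have no nonzero coordinate of colour $i$, so they contribute only plus signs. The $i$-word therefore has the form
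$$w'\,(+\cdots+)\,w''.$$
Here $w'$ comes from the nonblank entries of rows $1,\dots,\kappa$. The middle part is nonempty and comes from the blanks of row $\kappa$, starting with the rightmost one. The word $w''$ has only plus signs.

Consequently a plus always survives. The leftmost surviving plus belongs either to $w'$ or to the rightmost blank of row $\kappa$. This plus and the surviving minus signs do not depend on the numbers of blanks, provided each row has at least one.

**Step 2: comparison with a tensor product.** The height of a tableau is the sum of the heights of its entries. Fix $N>h$. For $T$ of height at most $h$, change the numbers of blanks so that every row has length $N$. Each row then has at least one blank.

By Theorem 2, the rows define an element
$$T^{(N)}\in B(N\omega^1)\otimes\dots\otimes B(N\omega^m),$$
and $T\mapsto T^{(N)}$ is injective.

The tensor product rule is the signature rule for the concatenated words. By Step 1 and Theorem 2, the signature rule keeps the rows of $T$ semistandard. It changes only a row $k\le\kappa$, for which $i\in J_k$, so the entries stay in their alphabets. Thus $\tilde e_i$ and $\tilde f_i$ are well defined on $\mathcal T(\infty)$.

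Moreover, $T\mapsto T^{(N)}$ preserves $\varepsilon_i$, and it commutes with both operators on tableaux of height less than $h$. Since $h$ is arbitrary, $\tilde e_i$ and $\tilde f_i$ are mutually inverse partial maps, and $\varepsilon_i(T)=\max\{c:\tilde e_i^{\,c}T\ne0\}$.

**Step 3: connectedness.** Let $T_\infty$ be the tableau with only blanks. For $T\ne T_\infty$, let $k$ be the first row with a nonblank entry.

By Theorem 2, this row is not a highest weight element. So for some $i$, a minus survives in the $i$-word of the row. The operator $\tilde e_i$ then decreases a coordinate of colour $i$ in one of its letters, so $i\in J_k$.

The rows $k'<k$ consist of blanks and have $\omega^{k'}_i=0$. They contribute no signs, so the minus survives in the word of $T$, and $\tilde e_iT\ne0$. By induction on height, every tableau is obtained from $T_\infty$ by operators $\tilde f_i$.

**Step 4: the isomorphism.** Let $f$ and $f'$ be products of at most $h$ operators $\tilde f_i$. Take $N>h$ and $\lambda=N\sum_k\omega^k$, so that all $\lambda_i>h$. The element $T_\infty^{(N)}$ generates a copy of $B(\lambda)$. Write $u_\lambda$ and $u_\infty$ for the highest weight elements of $B(\lambda)$ and $B(\infty)$. Step 2 and Corollary 6 give
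$$fT_\infty=f'T_\infty\iff fu_\lambda=f'u_\lambda\iff fu_\infty=f'u_\infty .$$

By Step 3, $fT_\infty\mapsto fu_\infty$ is a well-defined bijection $\mathcal T(\infty)\to B(\infty)$. It preserves weights and commutes with the $\tilde f_i$. It therefore commutes with their partial inverses $\tilde e_i$, and preserves $\varepsilon_i$ and $\varphi_i$. ∎

## 8. Proof of Theorem 3

### Part (a)

The transposed Cartan matrix is symmetrizable, and our sequence is adapted to it. We mark its objects with $\vee$. For $c\in Z$, (1) gives
$$\ell^c:=x_{(1,k)}-\sum_rc_r\beta_r=\sum_r z_r^{\vee,\Lambda_k}(c)\,x_r .$$
By (5), the map $c\mapsto\ell^c$ carries the operators $\tilde f_i$ on $C^\vee(\Lambda_k)$ to the operators $\tilde f_i$ on forms. Corollary 6 gives
$$\Xi_{1,k}=\{\ell^c:c\in C^\vee(\Lambda_k)\}.$$

The shift $(t,i)\mapsto(t+1,i)$ preserves the relation $\to$ and sends $\beta_r$ to $\beta_{r^+}$. So $\Xi_{s,k}$ is the $(s-1)$-fold shift of $\Xi_{1,k}$. The definition of $C^\vee(\Lambda_k)$ and Proposition 5 now give, for every $\ell\in\Xi$:

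- (i) if $\ell_r>0$, then $\ell-\beta_r\in\Xi$;
- (ii) if $\ell_r<0$, then $r^-\ne0$ and $\ell+\beta_{r^-}\in\Xi$.

Iterating, $\Xi$ is stable under the Nakashima–Zelevinsky operators
$$\ell\mapsto\ell-\ell_r\beta_r\quad(\ell_r>0),\qquad \ell\mapsto\ell-\ell_r\beta_{r^-}\quad(\ell_r<0).$$
The positivity condition says that all forms generated from the coordinate forms by these operators have nonnegative coefficients at level one. Since $\Xi$ contains the coordinate forms, this follows from (ii).

Let $\Gamma=\{x\in Z:\ell(x)\ge0\text{ for all }\ell\in\Xi\}$. We show that $\Gamma$ is stable under the operators of $Z$. Recall that $\beta_r=\sigma_r-\sigma_{r^+}$. Let $x\in\Gamma$ and $\ell\in\Xi$.

Suppose $\tilde f_ix=x+\delta_r$. If $\ell_r\ge0$, then $\ell(\tilde f_ix)\ge0$. If $\ell_r=-c<0$, then $r^-\ne0$, and $\beta_{r^-}(x)\le-1$ because $r$ is the least maximizing position. Hence
$$\ell(\tilde f_ix)=\ell(x)-c\ge(\ell+c\beta_{r^-})(x)\ge0 .$$

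Suppose $\tilde e_ix=x-\delta_r$. If $\ell_r\le0$, then $\ell(\tilde e_ix)\ge0$. If $\ell_r=c>0$, we use $\beta_r(x)\ge1$, which holds because $r$ is the greatest maximizing position. Hence
$$\ell(\tilde e_ix)=\ell(x)-c\ge(\ell-c\beta_r)(x)\ge0 .$$

Since $o\in\Gamma$, we get $\Sigma\subset\Gamma$. Conversely, elements of $\Gamma$ have nonnegative coordinates. If $o\ne x\in\Gamma$ and $u$ is the largest position with $x_u>0$, then $\sigma_u(x)>0$, so $\tilde e_{i_u}x$ is an element of $\Gamma$ of smaller height. Induction gives $\Gamma\subset\Sigma$.

### Part (b)

The inequalities hold on $C(\lambda)$ by Proposition 7.

Conversely, suppose $x\in\Sigma$ satisfies them. By Theorem 2 and linearity in $y$,
$$D_\lambda(y,x)\ge0\qquad\text{for all }y\in\Sigma.\tag{9}$$
We show by induction on $|x|$ that (9) implies $x\in C(\lambda)$. The case $x=o$ is clear.

Taking $y=\delta_{(1,i)}\in C(\Lambda_i)$ gives $z^\lambda_{(1,i)}(x)\ge0$. So a nonzero $x$ has a descent $r$ relative to $\lambda$. Raising moves do not depend on the weight, so $x'=x-\delta_r\in\Sigma$ by Proposition 5 and Corollary 6.

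We check (9) for $x'$. Let $y\in\Sigma$ and $c=z_{r^+}(y)$. By (4),
$$D_\lambda(y,x')=D_\lambda(y,x)-c\,d(r).$$
This is nonnegative if $c\le0$. If $c>0$, then $c$ lowering moves give $y+c\delta_{r^+}\in\Sigma$. Since $z_{r^+}(x)\le-1$,
$$0\le D_\lambda(y+c\delta_{r^+},x)=D_\lambda(y,x)+c\,d(r)z_{r^+}(x)\le D_\lambda(y,x').$$
By induction $x'\in C(\lambda)$, and one lowering move gives $x\in C(\lambda)$. ∎

## 9. Special cases

### The theorem of Hong and Lee

Use the numbering of [HL1] for $A_n,B_n,C_n,D_{n+1},G_2$, and the sequence that repeats the nodes in increasing order. Take $\omega^k=\Lambda_k$ for $1\le k\le n$, except that $\omega^n=2\Lambda_n$ for $B_n$ and $\omega^n=\Lambda_n+\Lambda_{n+1}$ for $D_{n+1}$.

Record a letter $x\in\mathcal A_k$ by the monomial $\prod Y_{t,i}^{\,z_{(t,i)}(x)}$, where $z=z^{\omega^k}$ and variables of colour outside $J_k$ are omitted. Performing the lowering moves gives Hong and Lee's alphabet for row $k$, with the blank named $k$. The monomials are
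$$j:\ Y_{1,j}Y_{2,j-1}^{-1},\qquad \bar\jmath:\ Y_{n-j+2,\,j-1}\,Y_{n-j+2,\,j}^{-1}.$$
These cover all letters in types $A_n$ and $C_n$, and those with $j<n$ in types $B_n$ and $D_{n+1}$. The remaining letters are as follows.

| Type | Letters | Monomials, in the same order |
|---|---|---|
| $B_n$ | $n,\ 0,\ \bar n$ | $Y_{1,n}^2Y_{2,n-1}^{-1}$, $\ Y_{1,n}Y_{2,n}^{-1}$, $\ Y_{2,n-1}Y_{2,n}^{-2}$ |
| $D_{n+1}$ | $n,\ n+1,\ \overline{n+1},\ \bar n$ | $Y_{1,n}Y_{1,n+1}Y_{2,n-1}^{-1}$, $\ Y_{1,n+1}Y_{2,n}^{-1}$, $\ Y_{1,n}Y_{2,n+1}^{-1}$, $\ Y_{2,n-1}Y_{2,n}^{-1}Y_{2,n+1}^{-1}$ |
| $G_2$ | $1,2,3,0,\bar3,\bar2,\bar1$ | $Y_{1,1}$, $\ Y_{1,2}Y_{2,1}^{-1}$, $\ Y_{2,1}^2Y_{2,2}^{-1}$, $\ Y_{2,1}Y_{3,1}^{-1}$, $\ Y_{2,2}Y_{3,1}^{-2}$, $\ Y_{3,1}Y_{3,2}^{-1}$, $\ Y_{4,1}^{-1}$ |

The lowering moves are exactly the arrows of the usual crystal of letters.

The list shows that in row $k$ of a Hong–Lee tableau, the levels of the signs of a colour $i\in J_k$ weakly increase from left to right. This uses their conditions that $0$ occurs at most once in a row, and that $n+1$ and $\overline{n+1}$ do not occur together. So our $i$-word of the row is its ordinary right-to-left reading.

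For $i\in I_\kappa$, our word and the far-eastern word of [HL1] therefore agree up to and including the signs of the rightmost blank of row $\kappa$. That blank carries a surviving plus in both words, by Step 1 of §7 and the proof of [HL1, Lemma 3.2(1)]. So the two operators $\tilde f_i$ make the same change.

Both sets of tableaux are generated from $T_\infty$ by the $\tilde f_i$. Hence they coincide, together with their crystal structures. In particular, equation (2) reproduces all the type-dependent row conditions of [HL1].

### An affine example

In type $A_1^{(1)}$, take the sequence $(1,2,1,2,\dots)$ and $\omega^k=\Lambda_k$. The letters of $\mathcal A_1$ of height at most four are
$$o,\quad (1),\quad(1,1),\quad(1,2),\quad(1,1,1),\quad(1,2,1),\quad(1,1,1,1).$$
The second alphabet is $\mathcal A_2=\{o,v\}$, with $v=(0,1)$.

For $y=(1),(1,1),(1,2)$, the form $D_{\Lambda_1}(x,y)$ equals, respectively,
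$$2x_2-x_3,\qquad x_2+x_3-x_4,\qquad 3x_3-2x_4 .$$
The tableaux of weight $-2\alpha_1-2\alpha_2$ have the following nonblank parts.

| Row 1 | Row 2 |
|---|---|
| $(1)\ (1)$ | $v\ v$ |
| $(1)\ (1,1)$ | $v$ |
| $(1,1,1)$ | $v$ |
| $(1)\ (1,2)$ | empty |
| $(1,2,1)$ | empty |
| $(1,1,1,1)$ | empty |

There are six, which is the number of Kostant partitions of $2\alpha_1+2\alpha_2$.
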